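# A short, self-contained proof of the Larsson–Svaluto-Ferro existence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsson and Svaluto-Ferro proved that martingale problems on generalized Wasserstein spaces have solutions under the positive maximum principle, a continuity condition and a Lyapunov condition. We give a simpler proof of the full theorem. The test functions enter through one application of the intermediate value theorem. The process is built from a separating hyperplane in $\mathbb R^n$ and one inequality. A single stopping lemma excludes both mass at infinity and killing. No existence theorem for martingale problems is quoted.

## 1. The theorem and what is new

### Setting

The setting is that of [LS, Section 3]. Let $E\subseteq\mathbb R^d$ be closed and not compact. Let $w:\mathbb R^d\to[1,\infty)$ be smooth, with $w(x)\to\infty$ as $|x|\to\infty$.

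Let $\mathcal P_w$ be the set of probability measures $\mu$ on $E$ with $\langle w,\mu\rangle<\infty$. Convergence in $\mathcal P_w$ means weak convergence together with convergence of $\langle w,\cdot\rangle$. Put $\mathcal P_w^\dagger=\mathcal P_w\cup\{\dagger\}$, where $\mu_n\to\dagger$ means $\langle w,\mu_n\rangle\to\infty$. Let $\mathcal D_w$ consist of the polynomials without constant term in the functions

$$e_\varphi(\mu)=\langle\varphi,\mu\rangle e^{-\langle w,\mu\rangle},\qquad \varphi\in C_c^\infty(\mathbb R^d).$$

Let $E^\Delta=E\cup\{\Delta\}$ be the one-point compactification. The map $\mu\mapsto w\mu$ embeds $\mathcal P_w$ homeomorphically in the finite measures on $E^\Delta$ with the weak topology, as one sees by testing against constants and $C_c(E)$. Let $\mathcal X$ be the closure of the image. **We regard $\mathcal P_w$ as a subspace of $\mathcal X$ through this map.**

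The sets $\mathcal X_c=\{\nu\in\mathcal X:\langle1,\nu\rangle\le c\}$ are compact. Each $e_\varphi$ extends to $\mathcal X$ as $\langle\varphi/w,\nu\rangle e^{-\langle1,\nu\rangle}$, so $\mathcal D_w\subset C_0(\mathcal X)$.

A *solution* for an operator $A$ on a metric space $S$ is an adapted process $Y$, càdlàg in $S$, such that

$$f(Y_t)-\int_0^tAf(Y_s)\,ds$$

is a local martingale for every $f$ in the domain of $A$. Below, $f$ and $Af$ are always bounded and continuous. These processes are then true martingales, and we may take the filtration to be right-continuous.

Functions on $\mathcal P_w$ or $\mathcal X$ are given the value $0$ at $\dagger$. For a linear operator $L:\mathcal D_w\to C(\mathcal P_w)$, adjoin the constants by setting

$$D=\mathbb R+\mathcal D_w,\qquad A(b+f)=Lf .$$

In particular $Af(\dagger)=0$ for all $f\in D$. A *possibly killed solution* for $L$ is a solution for $A$ on $\mathcal P_w^\dagger$ that starts at a point of $\mathcal P_w$.

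The *bp-closure* of a set of pairs of functions is its smallest superset closed under bounded pointwise limits of sequences. We write $\|\cdot\|$ for the supremum norm.

**Theorem** ([LS, Theorem 3.4]). *Let $L:\mathcal D_w\to C(\mathcal P_w)$ be linear, and assume the following.*

*(i) If $f\in\mathcal D_w$, $\mu\in\mathcal P_w$ and $f(\mu)=\sup_{\mathcal P_w}f\ge0$, then $Lf(\mu)\le0$.*

*(ii) For every $f\in\mathcal D_w$, the function $Lf$ extends to an element of $C_0(\mathcal X)$, again written $Lf$.*

*(iii) For every $c\ge1$ there are a function $V:\mathcal X\to[0,\infty)$, a constant $\lambda$, and pairs $(u_m,v_m)$ in the bp-closure of $\{(f,Lf|_{\mathcal X_c}):f\in\mathcal D_w\}\subset C_0(\mathcal X)\times C(\mathcal X_c)$ such that*

$$\sup_m\big(\|u_m\|+\|v_m^+\|\big)<\infty,\qquad u_m\to V,\qquad \limsup_m v_m^+\le\lambda V. \tag{1}$$

*The limits are pointwise on the respective domains. Moreover, for $\nu\in\mathcal X_c$, we have $V(\nu)=0$ if and only if $\nu(\{\Delta\})=0$.*

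*Then a possibly killed solution exists for every initial condition $\mu\in\mathcal P_w$. Assume in addition:*

*(iv) There are pairs $(f_n,g_n)$ in the bp-closure of the graph of $L$ on $\mathcal P_w$ with $(f_n,g_n^-)\to(1,0)$ boundedly and pointwise.*

*Then every possibly killed solution stays in $\mathcal P_w$ and is a solution for $L$ on $\mathcal P_w$.*

### Previous work

The only earlier proof I know is the original one, which has three stages.

1. The maximum principle is extended to every point of $\mathcal X$ [LS, Lemmas 3.6(ii) and 3.7]. Each added point is approximated within a level set of the test function, by inverting a transcendental function and studying its asymptotics.
2. A solution on the compactified space is obtained from the existence theorem of Ethier and Kurtz [EK, Theorem 4.5.4]. That theorem rests on the Hahn–Banach and Riesz theorems, measurable selection, and tightness in Skorokhod space. Related existence results [CLS, CGPS] also rely on it.
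3. Mass at $\Delta$ is excluded by a Gronwall argument, and killing by a separate argument.

### What is new

The statement, the compactification and the plan of solving on the compact space first are due to [LS]. The contribution here is to simplify each stage.

1. **The maximum principle need not be extended.** One good maximum point per test function suffices, and the intermediate value theorem supplies it (Lemma 1). The approximating sequences and their asymptotics disappear.
2. **The Ethier–Kurtz theorem need not be quoted.** Section 5 constructs the process directly, with no measurable selection and no Skorokhod topology.
3. **Conditions (iii) and (iv) are cases of one lemma** (Lemma 3). It covers all times at once and also left limits, as is needed for paths to be càdlàg in $\mathcal P_w^\dagger$ or $\mathcal P_w$. The computations in [LS] are made at fixed times and leave this point implicit.

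Sections 2–4 replace the proof in [LS]. Section 5 replaces the theorem that [LS] quotes.

Several devices are borrowed. Moving mass to a distant point comes from [LS]. Solving the resolvent equation by duality is the idea of [EK, Lemma 4.5.3], and our finite-dimensional version resembles cubature arguments [BT, FLP]. The path regularization and the stopping times of Lemma 3 follow [EK, Theorems 4.3.6 and 4.3.8].

## 2. Test functions attain their maxima

Let $K=\mathcal X\cup\{\dagger\}$ be the one-point compactification of $\mathcal X$. It is compact and metrizable. In it, $\nu_n\to\dagger$ means $\langle1,\nu_n\rangle\to\infty$, so $\mathcal P_w^\dagger$ is a subspace of $K$. By (ii), $A$ maps $D\subset C(K)$ into $C(K)$.

**Lemma 1.** *$D$ is dense in $C(K)$, and every $f\in D$ has a maximum point $y\in K$ with $Af(y)\le0$.*

*Proof.* The function $1/w$, set to $0$ at $\Delta$, is continuous on $E^\Delta$. Hence every $\nu\in\mathcal X$ satisfies $\langle1/w,\nu\rangle=1$. So $\nu=w\mu+a\delta_\Delta$ with $\mu\in\mathcal P_w$ and $a\ge0$, and

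$$e_\varphi(\nu)=e^{-a}e_\varphi(\mu). \tag{2}$$

These numbers determine the nonzero measure $e^{-a-\langle w,\mu\rangle}\mu$, hence $\mu$, hence $a$. At $\dagger$ all the $e_\varphi$ vanish. Thus the algebra $D$ separates the points of $K$, and it is dense by the Stone–Weierstrass theorem.

For the second claim we may assume that $f\in\mathcal D_w$, so that $\max_Kf\ge f(\dagger)=0$. If $\dagger$ is a maximum point, take $y=\dagger$. Otherwise let $\nu=w\mu+a\delta_\Delta$ be one. Write $f$ as a polynomial in $e_{\varphi_1},\dots,e_{\varphi_k}$, and choose $z\in E$ outside the supports of the $\varphi_i$. For $t\in[0,1]$, the measure $\mu_t=(1-t)\mu+t\delta_z\in\mathcal P_w$ satisfies

$$e_{\varphi_i}(\mu_t)=(1-t)\,e^{t(\langle w,\mu\rangle-w(z))}\,e_{\varphi_i}(\mu).$$

The factor in front of $e_{\varphi_i}(\mu)$ runs continuously from $1$ to $0$, so it equals $e^{-a}$ for some $t$. By (2), $f(\mu_t)=f(\nu)=\max_Kf$. Now (i) gives $Af(\mu_t)\le0$. ∎

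This is all that the following form of the classical existence theorem requires. It is proved in Section 5.

**Proposition 2.** *Let $K$ be a compact metric space, $D\subset C(K)$ a dense linear subspace, and $A:D\to C(K)$ linear. Suppose that every $f\in D$ has a maximum point $y$ with $Af(y)\le0$. Then $A$ has a solution starting at any given $x_0\in K$.*

## 3. A stopping lemma

Let $S$ be $K$ or $\mathcal P_w^\dagger$, with metric $d$, and regard $A$ as an operator on functions on $S$.

**Lemma 3.** *Let $Y$ be a solution for $A$ on $S$ with $Y_0=x$. Let $C\subseteq S$ be closed, and put $\tau=\inf\{t:Y_t\notin C\}$. Let $V:S\to[0,\infty)$ satisfy $V(x)=0$, and suppose that (1) holds for some pairs in the bp-closure of $\{(f,Af|_C):f\in D\}$.*

*If $F\subseteq\{V>0\}$ is closed, then almost surely $Y_t\notin F$ for all $t<\tau$, and $Y_{t-}\notin F$ for all finite $t\in(0,\tau]$.*

*Proof.* We may assume that $\lambda>0$. The stopping times

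$$\sigma_k=\tau\wedge\inf\{t:d(Y_t,F)<1/k\}$$

increase to a limit $\sigma$. On $\{\sigma<\infty\}$ the limit $Z=\lim_kY_{\sigma_k}$ exists, because $Y$ has left limits.

Suppose that a path violates the conclusion at time $t$. Then for every $k$ there is an $s\le t$ with $s<\tau$ and $d(Y_s,F)<1/k$. Hence $\sigma_k\le t$ and, by right-continuity, $d(Y_{\sigma_k},F)\le1/k$. So $\sigma<\infty$ and $Z\in F$. It therefore suffices to prove that $\mathbb E[e^{-\lambda\sigma}V(Z)]=0$, where the integrand is $0$ on $\{\sigma=\infty\}$.

For $f\in D$, integration by parts shows that

$$e^{-\lambda t}f(Y_t)-\int_0^te^{-\lambda s}(Af-\lambda f)(Y_s)\,ds$$

is a bounded martingale. Stop it at $\sigma_k$ and let $k\to\infty$. Since $Y_s\in C$ for $s<\sigma$, the pair $(u,v)=(f,Af|_C)$ satisfies

$$\mathbb E\big[e^{-\lambda\sigma}u(Z)\big]=u(x)+\mathbb E\int_0^\sigma e^{-\lambda s}(v-\lambda u)(Y_s)\,ds .$$

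This identity is preserved by bounded pointwise limits, so it holds for $(u_m,v_m)$. By (1), the functions $v_m-\lambda u_m$ are uniformly bounded above on $C$, and their upper limit is at most $0$. Dominated convergence on the left and Fatou's lemma on the right give $\mathbb E[e^{-\lambda\sigma}V(Z)]\le V(x)=0$. ∎

## 4. Proof of the theorem

**Existence.** Fix $\mu\in\mathcal P_w$. Lemma 1 and Proposition 2 give a solution $Y$ for $A$ on $K$ with $Y_0=\mu$. For integers $c\ge\langle w,\mu\rangle$, put $\tau_c=\inf\{t:Y_t\notin\mathcal X_c\}$.

The set $\mathcal X_c\setminus\mathcal P_w$ is the union of the sets $\{\nu\in\mathcal X_c:\nu(\{\Delta\})\ge1/j\}$, $j\ge1$, which are closed by the portmanteau theorem. By (iii), Lemma 3 applies to each of them with $C=\mathcal X_c$. After discarding a null set, we have for all $c$ and all finite $t$

$$Y_t\in\mathcal P_w\ \text{ if }t<\tau_c,\qquad Y_{t-}\in\mathcal P_w\ \text{ if }0<t\le\tau_c. \tag{3}$$

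Let $\zeta=\lim_c\tau_c$. Set $X_t=Y_t$ for $t<\zeta$ and $X_t=\dagger$ for $t\ge\zeta$. If $\zeta<\infty$, then $Y_{\tau_c}$ equals $\dagger$ or has mass at least $c$, so $Y_{\tau_c}\to\dagger$. Thus $X_t=\lim_cY_{t\wedge\tau_c}$ for every $t$. Since $Af(\dagger)=0$, optional stopping and bounded convergence show that $f(X_t)-\int_0^tAf(X_s)\,ds$ is a martingale for every $f\in D$.

By (3), $X$ is càdlàg in $\mathcal P_w^\dagger$, provided that $Y_{\zeta-}\in\mathcal P_w^\dagger$ when $\zeta<\infty$. If $\zeta=\tau_c$ for some $c$, this is part of (3). Otherwise $Y_{\zeta-}=\lim_cY_{\tau_c}=\dagger$. So $X$ is a possibly killed solution starting at $\mu$.

**No killing.** Assume (iv), and let $X$ be any possibly killed solution. Apply Lemma 3 with

$$S=C=\mathcal P_w^\dagger,\qquad (u_n,v_n)=(1-f_n,-g_n),\qquad V=\mathbf 1_{\{\dagger\}},\qquad F=\{\dagger\}.$$

These pairs lie in the required bp-closure because $A1=0$. They satisfy (1) by (iv) and the convention $f_n(\dagger)=g_n(\dagger)=0$. Here $\tau=\infty$, so almost surely neither $X_t$ nor $X_{t-}$ ever equals $\dagger$. Hence $X$ is a solution for $L$ on $\mathcal P_w$. ∎

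## 5. Proof of Proposition 2

Since $C(K)^2$ is separable, there are $f_1,f_2,\ldots\in D$ such that the pairs $(f_i,Af_i)$ are dense in the graph of $A$. We write $\mathbb E_s$ for conditional expectation given the past at time $s$.

**A Markov chain.** Fix $n$, and put $h=2^{-n}$ and $\mathbf f=(f_1,\dots,f_n)$. For every $x\in K$, the point $\mathbf f(x)$ lies in the convex hull of $(\mathbf f-hA\mathbf f)(K)$, which is a compact subset of $\mathbb R^n$. Otherwise a separating hyperplane would give a linear combination $f$ of $f_1,\dots,f_n$ with

$$f(x)>f(y)-hAf(y)\qquad\text{for all }y\in K.$$

This fails at a maximum point $y$ with $Af(y)\le0$.

So for each $x$ there is a finitely supported probability $p(x,\cdot)$ with

$$\mathbf f(x)=\sum_yp(x,y)\,(\mathbf f-hA\mathbf f)(y).$$

Let $(\xi_t)$, $t=0,h,2h,\dots$, be the Markov chain with these transitions, started at $x_0$. It can reach only countably many states, so no question of measurability arises. By construction,

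$$\mathbf f(\xi_t)-h\sum_{0<r\le t}A\mathbf f(\xi_r)$$

is a martingale, where $r$ runs over grid times.

Let $f,g\in\{f_1,\dots,f_n\}$, and let $s<r\le t$ be grid times. The martingale property for $g$ gives $|\mathbb E_sg(\xi_r)-g(\xi_s)|\le(t-s)\|Ag\|$. Therefore

$$|\mathbb E_sAf(\xi_r)-Af(\xi_s)|\le2\|Af-g\|+(t-s)\|Ag\|.$$

Multiply by $h$, sum over $r\in(s,t]$, and use the martingale property for $f$:

$$\Big|\mathbb E_s\big[f(\xi_t)-f(\xi_s)-(t-s)Af(\xi_s)\big]\Big|\le2(t-s)\|Af-g\|+(t-s)^2\|Ag\|. \tag{4}$$

From now on we use only (4) and the starting point.

**The limit.** Let $Q$ be the set of nonnegative dyadic rationals, and extend each chain to $Q$ as a step function. The space $K^Q$ is compact and metrizable. So along a subsequence of $n$ the laws converge weakly to the law of a process on $Q$, which we again call $\xi$.

For a constant $b$, an inequality $|\mathbb E_sU|\le b$ is equivalent to

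$$|\mathbb E[GU]|\le b\,\mathbb E[G] \tag{5}$$

for all continuous functions $G\ge0$ of finitely many $\xi_r$ with $r\le s$. Hence (4) passes to the limit for all $s<t$ in $Q$ and all $f,g\in\{f_1,f_2,\dots\}$. By density in the graph, it holds for all $f,g\in D$.

Taking $g=0$ in (4) gives

$$|\mathbb E_sf(\xi_t)-f(\xi_s)|\le3(t-s)\|Af\|. \tag{6}$$

So $f(\xi_t)+3t\|Af\|$ is a submartingale, bounded on bounded time intervals. By Doob's upcrossing inequality, outside one null set every $f_i(\xi)$ has one-sided limits along $Q$ at all real times. The same then holds for $\xi$, because $K$ is compact and the $f_i$ separate its points. Discard the null set and define

$$Y_t=\lim_{r\in Q,\ r>t,\ r\to t}\xi_r,\qquad \mathcal F_t=\bigcap_{r>t}\sigma(\xi_q:q\le r).$$

Then $Y$ is càdlàg and adapted to $(\mathcal F_t)$. By (6), $\mathbb Ef(Y_0)=f(x_0)$ for all $f\in D$, so $Y_0=x_0$ almost surely.

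**The martingale property.** Fix real times $s<t$. Write (4) in the form (5) at dyadic times decreasing strictly to $s$ and $t$, with $G$ the indicator of an event in $\mathcal F_s$. Bounded convergence shows that $Y$ satisfies (4) with $\mathbb E_s=\mathbb E[\,\cdot\mid\mathcal F_s]$.

Sum this inequality over a partition of $[s,t]$, using the tower property, and let the mesh tend to $0$. The quadratic terms vanish in the limit, and the Riemann sums of the càdlàg function $Af(Y)$ converge boundedly. We obtain

$$\Big|\mathbb E_s\Big[f(Y_t)-f(Y_s)-\int_s^tAf(Y_r)\,dr\Big]\Big|\le2(t-s)\|Af-g\|\qquad(f,g\in D).$$

Since $D$ is dense in $C(K)$, we can let $g\to Af$. The left side is therefore $0$, and $Y$ is a solution. ∎

## 6. A shortcut for readers who prefer to quote Ethier and Kurtz

The result [EK, Theorem 4.5.4] reads as follows. Let $\mathcal X$ be a locally compact separable metric space, and let $L$ be a densely defined linear operator on $C_0(\mathcal X)$. Suppose that $Lf\le0$ at every point where $f$ attains a nonnegative maximum. Then the associated operator $A$ on the one-point compactification has a solution from every starting point.

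If this is taken as known, as in [LS], Section 5 can be replaced by the following observation. Let $f\in\mathcal D_w$ attain a nonnegative maximum at $\nu\in\mathcal X$. The measure $\mu_t$ constructed in Lemma 1 depends only on $\nu$ and $z$; call it $\mu^z$. For each $g\in D$ we have $g(\mu^z)=g(\nu)$ once $|z|$ is large. Since $D$ is dense in $C(K)$, it follows that $\mu^z\to\nu$ as $|z|\to\infty$. Hence $Lf(\nu)=\lim Lf(\mu^z)\le0$ by (i) and (ii), which is the hypothesis of the quoted theorem.

## References

[BT] C. Bayer and J. Teichmann, *The proof of Tchakaloff's theorem*, Proc. Amer. Math. Soc. 134 (2006). arXiv:math/0502473.

[CGPS] C. Cuchiero, F. Guida, L. di Persio and S. Svaluto-Ferro, *Measure-valued affine and polynomial diffusions*. arXiv:2112.15129.

[CLS] C. Cuchiero, M. Larsson and S. Svaluto-Ferro, *Probability measure-valued polynomial diffusions*, Electron. J. Probab. 24 (2019). arXiv:1807.03229.

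[EK] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986; reprinted 2005.

[FLP] D. Filipović, M. Larsson and S. Pulido, *Markov cubature rules for polynomial processes*. arXiv:1707.06849.

[LS] M. Larsson and S. Svaluto-Ferro, *Existence of probability measure valued jump-diffusions in generalized Wasserstein spaces*, Electron. J. Probab. 25 (2020), 1–25. doi:10.1214/20-EJP562. arXiv:1908.08080.
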